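\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\let\epsilon\varepsilon
\let\phi\varphi

\title{Sharp quantitative selection theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dillon proved that for any finite family of volume-1 convex sets in $\R^d$, a set of volume $4^{-d^2(1+o(1))}$ lies in the convex hulls of a positive proportion of the $(d+1)$-tuples. This paper raises the volume to $1-\delta$ and determines the best proportion, up to constants in the exponent, for every tuple size $k\ge d+1$ and every $\delta\le1/2$. The answer has a threshold at $k\approx\delta^{-(d-1)/(d+1)}$. Volume exactly 1 is impossible.

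We also prove a colorful homogeneous selection theorem with $d+1$ colors and arbitrarily small loss, which holds for volume, diameter, and surface area at once. It settles both conjectures in Dillon's paper. Finally, we construct volumetric weak $\epsilon$-nets of size $\epsilon^{-d}\log^{O(1)}(1/\epsilon)$, answering one of his questions.
\end{abstract}

\section{Overview}

The simplices spanned by a finite point set cannot avoid overlapping heavily. This is the content of the \emph{point selection theorem}:

\begin{theorem*}[B\'ar\'any \cite{Barany}]
Every finite set $X\subseteq\R^d$ spans at least $c_d\binom{|X|}{d+1}$ simplices with a point in common.
\end{theorem*}

Suppose the points are replaced by convex sets of volume 1. How much volume can many convex hulls have in common? Rolnick and Sober\'on \cite{RS} obtained volume $1-\delta$ using tuples of $O_d(\delta^{-(d-1)/2})$ sets, and Jung and Nasz\'odi \cite{JN} obtained volume $d^{-d}$ using tuples of $O(d^4)$ sets. Dillon reached the smallest possible tuple size:

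\begin{theorem*}[Dillon \cite{Dillon}, Theorem 1]
If $\cF$ is a finite family of volume-1 convex sets in $\R^d$, then at least $c_d\binom{|\cF|}{d+1}$ of the sets $\conv(\cG)$, for $\cG\in\binom{\cF}{d+1}$, share a set of volume $4^{-d^2(1+o(1))}$.
\end{theorem*}

He also obtained volume $(5d^3)^{-d}$ for $2d$-tuples and volume $d^{-d}$ for tuples of size $\frac12d(d+3)+1$. Each of these theorems balances three quantities: the size of the tuples, the volume, and the proportion of tuples. Our first main result determines the trade-off among them.

Let $s_d(k,\delta)$ be the largest number $s$ with the following property: for every finite family $\cF$ of at least $k$ volume-1 convex sets in $\R^d$, some convex set of volume at least $1-\delta$ lies in $\conv(\cG)$ for at least $s\binom{|\cF|}{k}$ choices of $\cG\in\binom{\cF}{k}$. We assume $d\ge2$ throughout.

\begin{theorem}[Sharp selection with volume]\label{thm:main}
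Let $k\ge d+1$ and $0<\delta\le\frac12$, and put $\kappa=k\,\delta^{(d-1)/(d+1)}$. Then
\[
s_d(k,\delta)=
\begin{cases}
\exp\big(-\Theta_d(\kappa^{-(d+1)/2})\big)&\text{if }\kappa\le1,\\[2pt]
1-\exp\big(-\Theta_d(\kappa)\big)&\text{if }\kappa\ge1.
\end{cases}
\]
\end{theorem}

In particular, $(d+1)$-tuples already give volume $1-\delta$, and the best proportion for them is
\[
s_d(d+1,\delta)=\exp\big(-\Theta_d(\delta^{-(d-1)/2})\big).
\]
A proportion independent of $\delta$ is available exactly when $k$ has order at least $\delta^{-(d-1)/(d+1)}$. Letting $\delta\to0$ shows that no fixed tuple size gives volume 1 with a positive proportion.

Our second main result concerns the homogeneous form of the selection theorem.

\begin{theorem*}[Pach \cite{Pach}]
Finite sets $X_1,\dots,X_{d+1}\subseteq\R^d$ of equal size have subsets $Y_i\subseteq X_i$ with $|Y_i|\ge c_d|X_i|$ such that all the simplices with one vertex in each $Y_i$ have a point in common.
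\end{theorem*}

Dillon \cite{Dillon} gave a volumetric version that starts from $\frac12d(d+3)$ color classes and produces a small volume $v_d$. He conjectured that $d+1$ classes are enough. We prove a stronger statement that does not mention volume at all.

\begin{theorem}[Colorful homogeneous selection with homothets]\label{thm:hom}
Let $\cF_1,\dots,\cF_{d+1}$ be nonempty finite families of convex sets in $\R^d$, and let $0<\delta\le\frac12$. There are subfamilies $\cG_i\subseteq\cF_i$, an index $j$, and a point $z$ such that
\begin{itemize}
\item $|\cG_i|\ge c_d|\cF_i|$ for every $i\ne j$,
\item $|\cG_j|\ge\exp(-C_d\,\delta^{-(d-1)/2})\,|\cF_j|$, and
\item $\delta z+(1-\delta)\conv(\cG_j)\subseteq\conv(G_1,\dots,G_{d+1})$ for every selection $G_i\in\cG_i$.
\end{itemize}
\end{theorem}

Applying this with $\delta/d$ in place of $\delta$ proves \cite[Conjecture 2]{Dillon}, with volume arbitrarily close to 1.

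\begin{corollary}[Colorful homogeneous selection with volume]\label{cor:hom}
If all the sets have volume 1, then there are subfamilies of the sizes in Theorem~\ref{thm:hom} and a convex set of volume at least $1-\delta$ that lies in $\conv(G_1,\dots,G_{d+1})$ for every selection $G_i\in\cG_i$.
\end{corollary}

The examples for Theorem~\ref{thm:main} show that the exponent $(d-1)/2$ is optimal in both statements.

\subsection*{Applications}

If each $\cG_i$ has at least $r$ members, we can form $r$ disjoint transversals from them. This gives a colorful Tverberg theorem.

\begin{corollary}[Colorful Tverberg with volume]\label{cor:tv}
Any $d+1$ families, each consisting of at least $r\exp(C_d\,\delta^{-(d-1)/2})$ volume-1 convex sets in $\R^d$, have disjoint transversals $\mathcal T_1,\dots,\mathcal T_r$ with $\vol\big(\bigcap_i\conv(\mathcal T_i)\big)\ge1-\delta$.
\end{corollary}

Dillon's Conjecture 1 asks for this with $2d$ families and some volume $v_d>0$. It follows by extending the transversals arbitrarily to the other families.

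The second application is to weak $\epsilon$-nets, introduced for convex sets in \cite{ABFK}. Dillon constructed volumetric nets with $O_d(\epsilon^{-(d+1)})$ sets of volume $4^{-d^2(1+o(1))}$, and asked whether the exponent can be lowered below $d+1$ for some positive volume \cite[Question 4]{Dillon}. It can, even for volume $1-\delta$.

\begin{theorem}[Weak $\epsilon$-nets for volume]\label{thm:nets}
Let $\epsilon,\delta\in(0,\frac12]$, and let $\cF$ be a finite family of volume-1 convex sets in $\R^d$. There is a family $\mathcal S$ of at most
\[
\exp(C_d\,\delta^{-(d-1)/2})\cdot\epsilon^{-d}\log^{C_d}(2/\epsilon)
\]
convex sets of volume at least $1-\delta$ such that, for every $\cG\subseteq\cF$ with $|\cG|\ge\epsilon|\cF|$, some member of $\mathcal S$ lies in $\conv(\cG)$.
\end{theorem}

\subsection*{Related work}

Volumetric combinatorial geometry began with B\'ar\'any, Katchalski, and Pach \cite{BKP}. Frankl, Jung, and Tomon \cite{FJT} proved a volumetric fractional Helly theorem for $(d+1)$-tuples. They use compactness and the pigeonhole principle to extract a nearly full common subset from convex bodies in a bounded region. We use the same step, made quantitative by Bronshtein's entropy bound \cite{Bronshtein}, to finish the proofs of Theorems~\ref{thm:hom} and~\ref{thm:nets}. That step does not see the dependence on $k$ in Theorem~\ref{thm:main}, for which we use an extremal argument involving Werner's illumination bodies \cite{Werner}. Our examples adapt the removal of caps from a ball, familiar from lower bounds for metric entropy \cite{Dudley,Bronshtein}.

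Theorem~\ref{thm:hom} rests on Forster's radial isotropic position \cite{Forster} and Gurvits's inequality for mixed discriminants \cite{Gurvits}. Two of its steps have close recent precedents. Ivanov \cite{Ivanov} applies Gurvits's inequality after a common normalization of the colors to find a colorful basis with large determinant. Cao, Qi, and Wang \cite{CQW} obtain homogeneous families of simplices by sorting the columns of well-conditioned matrices into small cells. The additional point needed here is that one color class then lies in a bounded dilate of the common intersection. The recursion behind Theorem~\ref{thm:nets} is that of Matou\v sek and Wagner \cite{MW} for point sets.

\subsection*{Structure of the paper}

Section~\ref{sec:selection} proves Theorems~\ref{thm:main} and~\ref{thm:nets}, using Corollary~\ref{cor:hom} as a starting point. Section~\ref{sec:hom}, which is independent of it, proves Theorem~\ref{thm:hom}. Section~\ref{sec:other} treats other parameters, and Section~\ref{sec:open} lists what remains open. The results we quote are stated in the appendix.

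All convex sets are nonempty and compact, families may have repeated members, and $\conv(\cG)$ is the convex hull of the union of $\cG$. The Euclidean unit ball is $B$. The letters $c$ and $C$, with or without the subscript $d$, denote positive constants that depend only on $d$ and may change from line to line.

\section{Selection theorems and weak \texorpdfstring{$\epsilon$}{epsilon}-nets}\label{sec:selection}

\subsection*{Selection theorems}

Fix a finite family $\cF$ of volume-1 convex sets, and let $K_1,K_2,\dots$ be independent uniformly random members of $\cF$. Both lower bounds in Theorem~\ref{thm:main} come from the following statement.

\begin{proposition}\label{prop:random}
For $k\ge d+1$ and $0<\delta\le\frac12$, there is a convex set $E$ with $\vol(E)\ge1-\delta$ and
\[
\P\big(E\subseteq\conv(K_1,\dots,K_k)\big)\ge\exp\big(-C-Ck^{-(d+1)/2}\delta^{-(d-1)/2}\big).
\]
\end{proposition}

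We grow $E$ in three rounds, each using its own block of the $K_i$. For the first round, Corollary~\ref{cor:hom} and John's theorem (Theorem~\ref{A:john}) give an ellipsoid $B_0$ of volume $\frac12d^{-d}$ with
\begin{equation}\label{eq:seed}
\P\big(B_0\subseteq\conv(K_1,\dots,K_{d+1})\big)\ge c.
\end{equation}
After a volume-preserving affine map, $B_0$ is a ball centered at the origin.

Let $\cK$ be the collection of convex sets $Q\supseteq B_0$ with $\vol(Q)\le1$. They all lie in a ball $B_1$ whose radius depends only on $d$, so $\cK$ is compact in the Hausdorff metric. For $Q\in\cK$, define the \emph{deficit} of $Q$ and the \emph{gain} of a point $x$ by
\[
m(Q)=1-\vol(Q),\qquad w_Q(x)=\vol\big(\conv(Q\cup\{x\})\big)-\vol(Q).
\]
The gain is positive for $x\notin Q$. If $Q\subseteq L$ are convex, then the sets $(1-s)Q+sL$ lie between them and take every intermediate volume. We use this fact without further comment.

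The geometric input is that few points have small gain.

\begin{lemma}\label{lem:illum}
For all $Q\in\cK$ and $\omega>0$, we have $\vol\{x\in B_1\setminus Q:w_Q(x)\le\omega\}\le C\omega^{2/(d+1)}$.
\end{lemma}

\begin{proof}
We may assume $\omega\le1$. By Theorem~\ref{A:mink},
\[
w_Q(x)=\frac1d\int\big(\langle x,u\rangle-h_Q(u)\big)_+\,dS_Q(u).
\]
Hence $I=\{x\in B_1:w_Q(x)\le\omega\}$ is a convex set containing $Q$. Let $N=\lceil\omega^{-(d-1)/(d+1)}\rceil$. By Theorem~\ref{A:approx}, there are $x_1,\dots,x_N\in I$ such that $L=\conv(Q\cup\{x_1,\dots,x_N\})$ satisfies
\[
\vol(I\setminus L)\le CN^{-2/(d-1)}\le C\omega^{2/(d+1)}.
\]
Since $h_L(u)\le h_Q(u)+\sum_i(\langle x_i,u\rangle-h_Q(u))_+$, Minkowski's inequality gives
\[
\vol(Q)^{(d-1)/d}\vol(L)^{1/d}\le\frac1d\int h_L\,dS_Q\le\vol(Q)+N\omega.
\]
Now $N\omega\le2\omega^{2/(d+1)}\le2$ and $\vol(Q)\ge\vol(B_0)$. Therefore $\vol(L\setminus Q)\le C\omega^{2/(d+1)}$ as well.
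\end{proof}

The second and third rounds each use $\ell\ge1$ random sets. Define
\[
\phi(p)=1-(1-p)^{1/\ell}\qquad(0\le p\le1).
\]
This function is increasing and convex. An event of probability $\phi(p)$ occurs at least once in $\ell$ independent trials with probability $p$. For a large constant $\Lambda$, chosen separately in each round, put
\[
\theta(m)=\frac{(\ell m)^{(d+1)/2}}{\Lambda},\qquad t(m)=2\Lambda\,\ell^{-(d+1)/2}m^{-(d-1)/2}.
\]
We think of $t(m)$ as the cost we are willing to pay to reach deficit $m$. Since $t$ is convex and $-t'(m)=(d-1)/\theta(m)$,
\begin{equation}\label{eq:budget}
t(m-w)-t(m)\ge w/\theta(m)\qquad(0\le w<m).
\end{equation}

\begin{lemma}\label{lem:integral}
Let $Q\in\cK$, $m>0$, and $\theta=\theta(m)$. With $C$ independent of $\Lambda$,
\begin{align}
\int_{B_1\setminus Q}\phi\big(e^{-w_Q(x)/\theta}\big)\,dx&\le C\Lambda^{-2/(d+1)}\,m,\label{eq:int}\\
\phi\big(e^{-m/(2\theta)}\big)&\le C\Lambda^{-2/(d-1)}\,\ell^{2/(d-1)}\,m.\label{eq:far}
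\end{align}
\end{lemma}

\begin{proof}
The function $\xi(s)=-\log(1-e^{-s})$ is a decreasing involution of $(0,\infty)$. It grows logarithmically at $0$ and decays exponentially at infinity. Moreover, $\phi(e^{-s})=1-e^{-\xi(s)/\ell}\le\xi(s)/\ell$. By Lemma~\ref{lem:illum},
\begin{align*}
\int_{B_1\setminus Q}\xi\big(w_Q(x)/\theta\big)\,dx
&=\int_0^\infty\vol\{x\in B_1\setminus Q:w_Q(x)\le\theta\xi(s)\}\,ds\\
&\le C\theta^{2/(d+1)}\int_0^\infty\xi(s)^{2/(d+1)}\,ds.
\end{align*}
The last integral is finite and $\theta^{2/(d+1)}=\Lambda^{-2/(d+1)}\ell m$, which proves \eqref{eq:int}. For \eqref{eq:far}, use the bound $\xi(s)\le Cs^{-2/(d-1)}$, valid for all $s>0$, at $s=m/(2\theta)$.
\end{proof}

The second round goes as far as a union bound allows.

\begin{lemma}\label{lem:round2}
There are a constant $A=A_d$ and a set $Q_1\in\cK$ such that
\[
m(Q_1)\le m_0:=A\,\ell^{-(d+1)/(d-1)}\qquad\text{and}\qquad\P\big(Q_1\subseteq\conv(B_0,K_1,\dots,K_\ell)\big)\ge\tfrac12.
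\]
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that the right side of \eqref{eq:int} is less than $m/2$. Then choose $A$ so that $t(m_0/2)=2\Lambda(A/2)^{-(d-1)/2}\le\frac12$. If $m(B_0)\le m_0$, take $Q_1=B_0$. Otherwise, let $H=\conv(B_0,K_1,\dots,K_\ell)$, and call $Q\in\cK$ \emph{eligible} if
\[
m(Q)\ge m_0/2\qquad\text{and}\qquad\P(Q\not\subseteq H)\le t(m(Q)).
\]
The ball $B_0$ is eligible. Since $H$ takes finitely many values, all closed sets, eligibility is preserved under Hausdorff limits. So there is an eligible $Q$ of maximum volume. It suffices to show that $m=m(Q)$ is at most $m_0$.

Suppose $m>m_0$, and write $\theta=\theta(m)$. For each $K\in\cF$, choose a convex set $K'$ with
\[
Q\subseteq K'\subseteq\conv(Q,K)\qquad\text{and}\qquad\vol(K'\setminus Q)=m/2.
\]
Let $f(x)=\P(x\in K_1')$, so that $\int_{B_1\setminus Q}f=m/2$.

Take $x\notin Q$ with $f(x)>0$. Its gain $w=w_Q(x)$ lies in $(0,m/2]$. The set $Q_x=\conv(Q\cup\{x\})$ therefore has deficit $m-w\ge m_0/2$, and it is not eligible, by maximality. If $Q\subseteq H$, then $K_i'\subseteq H$ for all $i\le\ell$. Thus
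\[
t(m-w)<\P(Q_x\not\subseteq H)\le t(m)+(1-f(x))^\ell.
\]
By \eqref{eq:budget}, $(1-f(x))^\ell\ge w/\theta\ge1-e^{-w/\theta}$, which says that $f(x)\le\phi(e^{-w/\theta})$. Now \eqref{eq:int} gives $\int_{B_1\setminus Q}f<m/2$, a contradiction.
\end{proof}

In the third round we must condition on unlikely events, which destroys the independence of the $K_i$. As a substitute, we first condition on a single linear inequality, obtained from the tangent lines of $\phi$. This inequality survives all further conditioning.

\begin{lemma}\label{lem:round3}
Let $Q_1$ be as in Lemma~\ref{lem:round2}, and put $\sigma=\ell^{-(d+1)/2}\delta^{-(d-1)/2}$. There is a set $Q_2\in\cK$ such that
\[
m(Q_2)\le\delta\qquad\text{and}\qquad\P\big(Q_2\subseteq\conv(Q_1,K_1,\dots,K_\ell)\big)\ge e^{-C(1+\sigma)}.
\]
\end{lemma}

\begin{proof}
We may assume that $m_1=m(Q_1)$ exceeds $\delta$. Let $H=\conv(Q_1,K_1,\dots,K_\ell)$. For each $K\in\cF$, choose a convex set $K'$ of volume 1 with $Q_1\subseteq K'\subseteq\conv(Q_1,K)$. Every point of $X=\bigcup_{K\in\cF}K'\setminus Q_1$ satisfies $w_{Q_1}(x)\le m_1\le m_0$, so Lemma~\ref{lem:illum} gives
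\begin{equation}\label{eq:X}
\vol(X)\le C\ell^{-2/(d-1)}.
\end{equation}

\emph{Step 1: the linear inequality.} Let $U=K_1'\cup\dots\cup K_\ell'\subseteq H$ and $p(x)=\P(x\in U)$. Then $\phi(p(x))=\P(x\in K_1')$, so $\int\phi(p)=1$. The random variable
\[
Z=\int_{\{0<p<1\}}\phi'(p(x))\big(\mathbf 1_U(x)-p(x)\big)\,dx
\]
has mean zero. Its integrand is negative off $U$ and equals $(1-p(x))^{1/\ell}/\ell\le1/\ell$ on $U$. Since $p=1$ on $Q_1$, we get $Z\le\vol(U\setminus Q_1)/\ell\le m_1$. Let $\mathcal A$ be the event $Z\ge-\delta/2$. Markov's inequality for $m_1-Z$ gives
\begin{equation}\label{eq:A}
\P(\mathcal A)\ge\frac{\delta/2}{m_1+\delta/2}\ge\frac{\delta}{3m_0}=\frac{\sigma^{-2/(d-1)}}{3A}.
\end{equation}

Let $\mathcal B\subseteq\mathcal A$ be any event of positive probability, and put $g(x)=\P(x\in U\mid\mathcal B)$. Where $p\in\{0,1\}$ we have $g=p$. Elsewhere, convexity gives $\phi(g)\ge\phi(p)+\phi'(p)(g-p)$. Integrating,
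\begin{equation}\label{eq:tangent}
\int\phi(g(x))\,dx\ge1+\E[Z\mid\mathcal B]\ge1-\delta/2.
\end{equation}

\emph{Step 2: an extremal set.} This time call $Q\in\cK$ \emph{eligible} if
\[
Q\supseteq Q_1,\qquad m(Q)\ge\delta/2,\qquad\P(Q\subseteq H\mid\mathcal A)\ge e^{-t(m(Q))}.
\]
The set $Q_1$ is eligible, and as before there is an eligible $Q$ of maximum volume. We claim that $m=m(Q)$ is at most $\delta$ if $\Lambda$ is large enough in terms of $d$.

Suppose $m>\delta$. Write $\theta=\theta(m)$, and define $g$ using $\mathcal B=\mathcal A\cap\{Q\subseteq H\}$. Since $\phi\le1$ and $g$ vanishes outside $Q\cup X$, inequality \eqref{eq:tangent} implies
\begin{equation}\label{eq:mass}
\int_{X\setminus Q}\phi(g(x))\,dx\ge m-\delta/2\ge m/2.
\end{equation}
Take $x\in X\setminus Q$ and set $w=\min\{w_Q(x),m/2\}>0$. Choose a convex set $Q'$ between $Q$ and $\conv(Q\cup\{x\})$ with deficit $m-w\ge\delta/2$. It is not eligible, so
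\[
e^{-t(m-w)}>\P(Q'\subseteq H\mid\mathcal A)\ge g(x)\,\P(Q\subseteq H\mid\mathcal A)\ge g(x)\,e^{-t(m)}.
\]
Hence $g(x)\le e^{-w/\theta}$ by \eqref{eq:budget}. Using Lemma~\ref{lem:integral} and \eqref{eq:X},
\begin{align*}
\int_{X\setminus Q}\phi(g(x))\,dx
&\le\int_{B_1\setminus Q}\phi\big(e^{-w_Q(x)/\theta}\big)\,dx+\vol(X)\,\phi\big(e^{-m/(2\theta)}\big)\\
&\le C\big(\Lambda^{-2/(d+1)}+\Lambda^{-2/(d-1)}\big)\,m.
\end{align*}
For large $\Lambda$ this contradicts \eqref{eq:mass}, proving the claim.

Take $Q_2=Q$. By eligibility and \eqref{eq:A}, $\P(Q_2\subseteq H)\ge\P(\mathcal A)\,e^{-t(\delta/2)}\ge e^{-C(1+\sigma)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
For $k\le d+2$, apply Corollary~\ref{cor:hom} with every $\cF_i$ equal to $\cF$. For $k\ge d+3$, let $\ell=\lfloor(k-d-1)/2\rfloor\ge k/(d+4)$. Apply \eqref{eq:seed}, Lemma~\ref{lem:round2}, and Lemma~\ref{lem:round3} to disjoint blocks of $d+1$, $\ell$, and $\ell$ of the random sets. The three events are independent, and together they imply $Q_2\subseteq\conv(K_1,\dots,K_k)$.
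\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Adding random unused members to $\{K_1,\dots,K_k\}$ until it has $k$ members produces a uniform element of $\binom{\cF}{k}$ and can only enlarge the convex hull. So it suffices to bound the probability for independent choices. For $\kappa\le1$, this is Proposition~\ref{prop:random}, because $k^{-(d+1)/2}\delta^{-(d-1)/2}=\kappa^{-(d+1)/2}\ge1$.

For $\kappa\ge1$, put $k_0=\max\{d+1,\lceil\delta^{-(d-1)/(d+1)}\rceil\}\le k$. Proposition~\ref{prop:random} gives a set $E$ of volume at least $1-\delta$ that lies in the convex hull of $k_0$ random sets with probability at least $c$. Among $k$ sets there are $\lfloor k/k_0\rfloor\ge\kappa/(2d+2)$ disjoint blocks of size $k_0$. All of them fail with probability at most $(1-c)^{\kappa/(2d+2)}$.
\end{proof}

\subsection*{Matching examples}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
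It again suffices to consider independent choices: if every member of a family is repeated $L$ times, the total variation distance between sampling $k$ members with and without replacement tends to 0 as $L\to\infty$.\footnote{The repeated sets can be made distinct by tiny translations, at the cost of an arbitrarily small change in $\delta$.} By scaling, we may use sets of any common volume.

For each $N\ge2$, the unit sphere contains $N$ points at mutual distances at least $cN^{-1/(d-1)}$. Hence $B$ has $N$ disjoint congruent caps $\{x\in B:\langle x,u_i\rangle>1-h\}$, each of volume
\[
\omega\ge aN^{-(d+1)/(d-1)}\vol(B),\qquad a=a_d>0.
\]
For $I\subseteq[N]$, let $K_I$ be the convex set obtained from $B$ by keeping the caps indexed by $I$ and deleting the others. Then
\[
\conv(K_{I_1},\dots,K_{I_k})\subseteq K_{I_1\cup\dots\cup I_k}.
\]
We use sets with $|I|=M$, which have the common volume $V=\vol(K_\emptyset)+M\omega$. If $E\subseteq B$ has volume at least $(1-\delta)V$ and meets $q$ caps, then $\vol(K_\emptyset)+q\omega\ge V-\delta\vol(B)$. That is,
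\begin{equation}\label{eq:caps}
q\ge M-\delta N^{(d+1)/(d-1)}/a.
\end{equation}

\emph{First example.} Let $N=\lfloor(a/2\delta)^{(d-1)/(d+1)}\rfloor$, and suppose $N\ge2$. Take $M=1$ and the family $K_{\{1\}},\dots,K_{\{N\}}$. By \eqref{eq:caps}, $E$ meets some cap. None of the $k$ random sets keeps this cap with probability $(1-1/N)^k\ge4^{-k/N}\ge e^{-C\kappa}$. If instead $N<2$, then $\delta\ge c$, and a family of two disjoint sets gives failure probability at least $2^{-k}\ge e^{-C\kappa}$. In both cases,
\begin{equation}\label{eq:first}
s_d(k,\delta)\le1-e^{-C\kappa}.
\end{equation}
This is the required bound for $\kappa\ge1$.

\emph{Second example.} Suppose $\kappa\le1$. Let $\tau=\kappa^{-(d+1)/2}$, $M=\lfloor b\tau\rfloor$, and $N=2kM$, where $b=b_d>0$ is small. Assume first that $M\ge1$. Then
\[
\delta N^{(d+1)/(d-1)}=2^{(d+1)/(d-1)}(M/\tau)^{2/(d-1)}M,
\]
so \eqref{eq:caps} gives $q\ge M/2$ if $b$ is small enough. Divide the caps into $M$ groups of $2k$, and take all the sets $K_I$ that keep exactly one cap from each group.

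Together, $k$ random sets keep at most half of the caps in any group. By symmetry, they keep $i$ specified caps of a group with probability at most $2^{-i}$. Different groups are independent. So $E$ lies in the convex hull with probability at most $2^{-q}\le2^{-b\tau/4}$.

Finally, if $M=0$, then $b\tau<1$, and \eqref{eq:first} gives $s_d(k,\delta)\le1-e^{-C}\le e^{-c\tau}$.
\end{proof}

\subsection*{Weak \texorpdfstring{$\epsilon$}{epsilon}-nets}

We first build a net of small constant volume and then enlarge its members. Set $v=(2d)^{-d}$ and $\lambda=(d+1)\sqrt d$. Consider finite families $\cF$ of volume-$v$ ellipsoids with distinct centers, and write each member as $K=x_K+D_K$, where $D_K$ is centered at the origin.

Let $N(\epsilon)$ be the least number, possibly infinite, such that every such family has a net of at most $N(\epsilon)$ ellipsoids of volume $\lambda^{-d}v$. Here a \emph{net} must have a member inside $\conv(\cG)$ whenever $\cG\subseteq\cF$ and $|\cG|\ge\epsilon|\cF|$. Note that $N(\epsilon)=0$ for $\epsilon>1$.

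\begin{lemma}\label{lem:rec}
There is a constant $c_0\in(0,1)$, depending only on $d$, such that for all $0<\epsilon\le1$ and all real $r\ge2$,
\[
N(\epsilon)\le r\,N(c_0\epsilon r^{1/d})+Cr^{d(d+1)}\epsilon^{-1}\log(2/\epsilon).
\]
\end{lemma}

\begin{proof}
Let $n=|\cF|$. If $n\le2r$, take one net ellipsoid inside each member of $\cF$. Otherwise apply Theorem~\ref{A:partition} to the centers with $s=\lceil n/r\rceil$. This divides $\cF$ into at most $r$ classes $\cF_i$ of size at most $4n/r$, such that any hyperplane splits the centers of at most $br^{1-1/d}$ classes, where $b=b_d\ge1$. Put $c_0=1/(8(d+1)b)$. We need two auxiliary objects.

\emph{Candidate centers.} Pick one center $y_i$ from each class. By a \emph{simplex} we mean the convex hull of at most $d+1$ of the $y_i$. Let $Z$ consist of the lexicographic minima of all nonempty intersections of between 1 and $d$ simplices, so that $|Z|\le r^{d(d+1)}$. For any nonnegative weights on the $y_i$, the set $Z$ contains a \emph{centerpoint}: a point $z$ such that each closed half-space containing $z$ carries at least a $1/(d+1)$ fraction of the weight.

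To see this, take any centerpoint $z'$ (see \cite[Section 1.4]{Lectures}), and let $z$ be the lexicographic minimum of the intersection of all simplices containing $z'$. Apply Helly's theorem to these simplices and the set of points lexicographically smaller than $z$. It shows that $z\in Z$. By Carath\'eodory's theorem, every convex hull of some of the $y_i$ that contains $z'$ also contains $z$. So $z$ is a centerpoint too.

\emph{Candidate shapes.} Containment of origin-centered ellipsoids means that a difference of quadratic forms is positive semidefinite. This is a system of boundedly many polynomial inequalities of bounded degree. By Theorem~\ref{A:net}, there is $\mathcal R\subseteq\cF$ of size at most $C\epsilon^{-1}\log(2/\epsilon)$ with the following property: any origin-centered ellipsoid that contains $D_K$ for at least $\epsilon n/(2d+2)$ members $K\in\cF$ contains $D_K$ for some $K\in\mathcal R$.

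Our net consists of a $(c_0\epsilon r^{1/d})$-net for each class, together with all ellipsoids $z+\lambda^{-1}D_K$ for $z\in Z$ and $K\in\mathcal R$. To check that it works, take $\cG$ with $|\cG|\ge\epsilon n$ and put $a_i=|\cG\cap\cF_i|$. If
\[
a_i\ge\frac{|\cG|}{(2d+2)\,br^{1-1/d}}
\]
for some $i$, then $a_i\ge c_0\epsilon r^{1/d}|\cF_i|$, and the net for $\cF_i$ suffices. Otherwise, the classes split by any one hyperplane contain at most $|\cG|/(2d+2)$ members of $\cG$ in total.

Let $z\in Z$ be a centerpoint for the weights $a_i$. Call $K\in\cG$ \emph{good} if $z+D_K/(d+1)\subseteq\conv(\cG)$, and \emph{bad} otherwise. If $z$ is a convex combination of at most $d+1$ centers from $\cG$, then the member with the largest coefficient is good. So $z$ is not in the convex hull of the bad centers. If there are bad centers, strictly separate them from $z$ by a hyperplane that avoids all centers. The $y_i$ on the side of $z$ have total weight at least $|\cG|/(d+1)$. Discarding the split classes, we find that at least $|\cG|/(2d+2)$ members of $\cG$ are good.

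The symmetric convex set $W=(\conv(\cG)-z)\cap(z-\conv(\cG))$ contains $D_K/(d+1)$ for every good $K$. By John's theorem, $D\subseteq W\subseteq\sqrt d\,D$ for some origin-centered ellipsoid $D$. Thus $D_K\subseteq\lambda D$ for every good $K$, and hence for some $K\in\mathcal R$. For this $K$, we have $z+\lambda^{-1}D_K\subseteq z+D\subseteq\conv(\cG)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
Let $\gamma=1/(2d^2(d+1))$ and $T(\epsilon)=\epsilon^dN(\epsilon)$. Lemma~\ref{lem:rec} with $r=(2/c_0)^d\epsilon^{-\gamma d}$ gives
\[
T(\epsilon)\le c_0^{-d}\,T(2\epsilon^{1-\gamma})+C\epsilon^{d-3/2}\log(2/\epsilon)\le c_0^{-d}\,T(2\epsilon^{1-\gamma})+C.
\]
After $O_d(\log\log(4/\epsilon))$ iterations, the argument of $T$ exceeds 1. Therefore $N(\epsilon)\le C\epsilon^{-d}\log^C(2/\epsilon)$. By John's theorem, any finitely many volume-1 convex sets contain volume-$v$ ellipsoids with distinct centers. So $\cF$ has a net of at most $N(\epsilon)$ ellipsoids of volume $\lambda^{-d}v$.

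Fix one net ellipsoid $D$, and put the origin at its center. Every volume-1 convex set containing $D$ lies in $CD$. Let $\eta=\delta/d$. By Theorem~\ref{A:entropy}, applied in the norm with unit ball $D$, these sets fall into at most $\exp(C\delta^{-(d-1)/2})$ classes such that $L\subseteq L'+\eta D$ for any $L,L'$ in the same class. Pick one set $L$ from each class, and replace $D$ in the net by the sets $(1-\eta)L$. Each has volume at least $1-\delta$.

If $D\subseteq\conv(\cG)$, then some volume-1 convex set $L'$ lies between $D$ and $\conv(\cG)$. For the chosen set $L$ in its class,
\[
(1-\eta)L\subseteq(1-\eta)L'+\eta D\subseteq L'\subseteq\conv(\cG).\qedhere
\]
\end{proof}

\section{Homogeneous selection}\label{sec:hom}

We first prove a version of Pach's theorem for measures in which one color class stays near the common intersection. Then we apply it to measures spread over our convex sets. In this section $n=d+1$, and $\hat x=(x,1)\in\R^n$ for $x\in\R^d$.

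\subsection{Two lemmas for measures}

Let $\nu_1,\dots,\nu_n$ be probability measures on $\R^d$ with bounded densities and compact supports. The first lemma is the existence of radial isotropic position \cite{Forster}. We include the proof for our setting.

\begin{lemma}\label{lem:forster}
There is an invertible linear map $T$ of $\R^n$ such that $u(x)=T\hat x/|T\hat x|$ satisfies
\[
\sum_{i=1}^n\int u(x)u(x)^{\mathsf T}\,d\nu_i(x)=I.
\]
\end{lemma}

\begin{proof}
Consider the continuous function $\Phi(T)=\sum_i\int\log|T\hat x|\,d\nu_i$ on matrices of determinant 1. Suppose the supports lie in $\rho B$, with $\rho\ge1$. Let $v=(v',v_n)$ be a unit vector, and let $0<s\le\frac14$. If $|v'|\le1/(2\rho)$, the set $\{x:|\langle v,\hat x\rangle|\le s\}$ misses $\rho B$. Otherwise it is a slab of width at most $4\rho s$. Its $\nu_i$-measure is therefore $O(s)$ uniformly in $v$, and so $\int\log|\langle v,\hat x\rangle|\,d\nu_i$ is bounded below uniformly in $v$.

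For a top right singular vector $v$ of $T$, we have $|T\hat x|\ge\|T\|\,|\langle v,\hat x\rangle|$. Hence $\Phi(T)\to\infty$ as $\|T\|\to\infty$, and $\Phi$ has a minimizer $T$. Differentiating $\Phi(e^{sA}T)$ at $s=0$ gives $\sum_i\int\langle Au,u\rangle\,d\nu_i=0$ for every symmetric $A$ of trace zero. So the matrix in the statement is a multiple of $I$, and its trace is $n$.
\end{proof}

\begin{lemma}\label{lem:core}
There are Borel sets $Y_1,\dots,Y_n\subseteq\R^d$, an index $j$, a point $z$, and an origin-symmetric convex set $D$ with nonempty interior such that
\begin{itemize}
\item $\nu_i(Y_i)\ge\beta$ for every $i$, where $\beta>0$ depends only on $d$,
\item $z+D\subseteq\conv(y_1,\dots,y_n)$ for every selection $y_i\in Y_i$, and
\item $Y_j\subseteq z+4nD$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $T$ and $u$ from Lemma~\ref{lem:forster}. Choose $x_i\sim\nu_i$ independently, and let $U$ be the matrix with columns $u_i=u(x_i)$. The matrices $M_i=\E\,u_iu_i^{\mathsf T}$ have trace 1 and sum to $I$. The mixed discriminant is multilinear, and its value at $(u_1u_1^{\mathsf T},\dots,u_nu_n^{\mathsf T})$ is $(\det U)^2$. So Theorem~\ref{A:gurvits} gives
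\[
\E(\det U)^2\ge n!/n^n\ge e^{-n}.
\]
Let $\alpha=e^{-n}/2$. Since $(\det U)^2\le1$, we have $(\det U)^2\ge\alpha$ with probability at least $\alpha$.

Partition the unit sphere of $\R^n$ into $N=N_d$ Borel cells of diameter at most $\sqrt\alpha/(4n)$, and put $\beta=\alpha/(2nN)$. Let $Y_i$ be the preimage under $u$ of the cell containing $u_i$. The probability that $\nu_i(Y_i)<\beta$ for some $i$ is at most $nN\beta=\alpha/2$. We may therefore fix $x_1,\dots,x_n$ so that $|\det U|\ge\sqrt\alpha$ and $\nu_i(Y_i)\ge\beta$ for all $i$.

By Cramer's rule and Hadamard's inequality, $\|U^{-1}v\|_\infty\le|v|/\sqrt\alpha$ for all $v$. So $b(y)=U^{-1}u(y)$ satisfies
\begin{equation}\label{eq:near}
\|b(y)-e_i\|_\infty\le\frac1{4n}\qquad\text{for }y\in Y_i.
\end{equation}
For $\gamma>0$, the map $a(x)=\gamma U^{-1}T\hat x$ is an affine bijection from $\R^d$ onto a hyperplane $\{\psi=1\}$, where $\psi$ is a linear functional on $\R^n$. Each $a(x)$ is a positive multiple of $b(x)$. Since $b(x_i)=e_i$, we have $\psi(e_i)>0$ for all $i$. Choose $\gamma$ so that $\sum_i\psi(e_i)=1$. Then $|\psi(v)|\le\|v\|_\infty$ for all $v$, and the all-ones vector $\mathbf 1$ lies in the hyperplane. Define $z$ and $D$ by
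\[
a(z)=\mathbf 1,\qquad z+D=\{x:\|a(x)-\mathbf 1\|_\infty\le\tfrac12\},
\]
and choose $j$ with $\psi(e_j)\ge1/n$.

Let $y_i\in Y_i$ and $x\in z+D$. By \eqref{eq:near}, the matrix with columns $b(y_i)$ is $I+A$, where $A$ has $\ell_\infty$ operator norm at most $\frac14$. Thus $(I+A)^{-1}-I$ has norm at most $\frac13$. The entries of $a(x)$ lie in $[\frac12,\frac32]$, so $(I+A)^{-1}a(x)$ has nonnegative entries. In other words, $a(x)$ is a nonnegative combination of the $b(y_i)$, and hence of the $a(y_i)$. Applying $\psi$ shows that the latter combination is convex. So $x\in\conv(y_1,\dots,y_n)$.

Finally, if $y\in Y_j$, then \eqref{eq:near} gives $\psi(b(y))\ge3/(4n)$. Since $a(y)=b(y)/\psi(b(y))$,
\[
\|a(y)-\mathbf 1\|_\infty\le\frac{4n}3\Big(1+\frac1{4n}\Big)+1\le2n,
\]
which means that $y\in z+4nD$.
\end{proof}

\subsection{Proof of the homogeneous selection theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
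Suppose first that every set has positive volume. Apply Lemma~\ref{lem:core} to the measures
\[
\nu_i(Y)=\frac1{|\cF_i|}\sum_{K\in\cF_i}\frac{\vol(K\cap Y)}{\vol(K)}.
\]
The conclusion of the theorem is affinely invariant. So by John's theorem we may assume that $z=0$ and $B\subseteq D\subseteq\sqrt d\,B$. Then $Y_j\subseteq\rho B$ with $\rho=4n\sqrt d$. Let
\[
\cF_i'=\{K\in\cF_i:\vol(K\cap Y_i)\ge\tfrac\beta2\vol(K)\}.
\]
Since $\nu_i(Y_i)\ge\beta$, we have $|\cF_i'|\ge\frac\beta2|\cF_i|$. Every member of $\cF_i'$ meets $Y_i$, so
\begin{equation}\label{eq:ball}
B\subseteq\conv(G_1,\dots,G_n)\qquad\text{for every selection }G_i\in\cF_i'.
\end{equation}

Next we show that the members of $\cF_j'$ lie in a bounded region. Let $K\in\cF_j'$ have diameter $\Delta$, and let $S$ be the largest $(d-1)$-volume of a section of $K$ orthogonal to a fixed diameter. The cones from that section to the two ends of the diameter show that $\vol(K)\ge S\Delta/d$. On the other hand,
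\[
\tfrac\beta2\vol(K)\le\vol(K\cap\rho B)\le2\rho S.
\]
So $\Delta\le4\rho d/\beta$. Since $K$ meets $\rho B$, it lies in $CB$.

By Theorem~\ref{A:entropy} and the pigeonhole principle, there is a subfamily $\cG_j\subseteq\cF_j'$ of size at least $\exp(-C\delta^{-(d-1)/2})|\cF_j|$ whose members are within Hausdorff distance $\delta$ of each other. Put $\cG_i=\cF_i'$ for $i\ne j$. For any selection $G_i\in\cG_i$, we have $\conv(\cG_j)\subseteq G_j+\delta B$. Together with \eqref{eq:ball}, this gives
\[
(1-\delta)\conv(\cG_j)\subseteq(1-\delta)G_j+\delta B\subseteq\conv(G_1,\dots,G_n).
\]

For general sets, apply this case to the sets $K+sB$ and let $s\to0$. By \eqref{eq:ball}, the points $z$ lie in the convex hull of the enlarged sets, so they stay bounded. Along a subsequence, the index $j$ and the subfamilies are constant and $z$ converges. The required inclusions pass to the limit.
\end{proof}

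\section{Selection theorems for other parameters}\label{sec:other}

Because Theorem~\ref{thm:hom} produces a homothet, other parameters need no separate argument. Let $f$ be a nonnegative function on convex sets that is monotone under inclusion and satisfies $f(x+\lambda K)=\lambda^qf(K)$ for all $x\in\R^d$ and $\lambda>0$, where $0<q\le d$. Diameter, surface area, mean width, minimal width, and inradius are examples. Theorem~\ref{thm:hom}, with $\delta/d$ in place of $\delta$, immediately gives the following.

\begin{corollary}
Corollaries~\ref{cor:hom} and~\ref{cor:tv} remain true when volume is replaced by $f$.
\end{corollary}

For surface area, this is the colorful Tverberg theorem requested in \cite[Section 5]{Dillon}. For diameter, it lowers the number of colors in Dillon's colorful theorems from $2d$ to $d+1$ and raises the guaranteed diameter to $1-\delta$. Taking all the color classes equal gives a selection theorem for $(d+1)$-tuples with $f(E)\ge1-\delta$. For diameter, Sober\'on \cite{Soberon} had proven this for $2d$-tuples.

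\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} is sharp in $k$ and $\delta$ for each fixed dimension, but we have not optimized the dependence of its constants on $d$.

\begin{question}
Is there an absolute constant $a>0$ such that, for every finite family of volume-1 convex sets in $\R^d$, a set of volume $a^d$ lies in the convex hulls of an $a^d$ proportion of the $(d+1)$-tuples?
\end{question}

We do not claim that the exponent $d$ in Theorem~\ref{thm:nets} is optimal. For point sets, Rubin \cite{Rubin} has obtained exponents below $d$.

\begin{question}
Do volumetric weak $\epsilon$-nets have the same optimal exponent as weak $\epsilon$-nets for points?
\end{question}

\appendix
\section{Quoted theorems}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection*{Convex geometry}

Here a \emph{convex body} is a compact convex set with nonempty interior.

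\begin{theorem}[John \cite{John}]\label{A:john}
Every convex body $K\subseteq\R^d$ contains an ellipsoid of volume at least $d^{-d}\vol(K)$. If $K=-K$, then $D\subseteq K\subseteq\sqrt d\,D$ for some origin-centered ellipsoid $D$.
\end{theorem}

\begin{theorem}[see {\cite[Sections 5.1 and 7.2]{Schneider}} and \cite{MSW}]\label{A:mink}
Let $Q,L\subseteq\R^d$ be convex bodies and $x\in\R^d$. Write $h_Q$ for the support function of $Q$ and $S_Q$ for its surface area measure on the unit sphere. Then
\[
\vol(Q)=\frac1d\int h_Q\,dS_Q,\qquad
\vol\big(\conv(Q\cup\{x\})\big)=\frac1d\int\max\{h_Q(u),\langle x,u\rangle\}\,dS_Q(u),
\]
and Minkowski's inequality holds: $\frac1d\int h_L\,dS_Q\ge\vol(Q)^{(d-1)/d}\vol(L)^{1/d}$.
\end{theorem}

\begin{theorem}[Inscribed polytopes; see Gordon--Meyer--Reisner \cite{GMR}]\label{A:approx}
For every $N\ge1$, every convex body $K\subseteq\R^d$ contains a polytope $P$ with at most $N$ vertices such that $\vol(K\setminus P)\le C_dN^{-2/(d-1)}\vol(K)$.
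\end{theorem}

\begin{theorem}[Bronshtein \cite{Bronshtein}]\label{A:entropy}
For $0<\eta\le R$, the nonempty compact convex subsets of $RB\subseteq\R^d$ can be divided into at most $\exp\big(C_d(R/\eta)^{(d-1)/2}\big)$ classes, each of diameter at most $\eta$ in the Hausdorff metric.
\end{theorem}

\begin{theorem}[Gurvits \cite{Gurvits}]\label{A:gurvits}
Let $M_1,\dots,M_n$ be positive semidefinite $n\times n$ matrices of trace 1 whose sum is $I$. Then their mixed discriminant, the coefficient of $t_1\cdots t_n$ in $\det(\sum_it_iM_i)$, is at least $n!/n^n$.
\end{theorem}

\subsection*{Partitions and nets}

A hyperplane \emph{splits} a point set if the set has points strictly on both sides of it.

\begin{theorem}[Matou\v sek \cite{Partition}]\label{A:partition}
For integers $2\le s<n$, any $n$ points in $\R^d$ can be divided into classes of size at least $s$ and less than $2s$, such that every hyperplane splits at most $C_d(n/s)^{1-1/d}$ classes.
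\end{theorem}

\begin{theorem}[Haussler--Welzl \cite{HW}; see {\cite[Sections 10.2 and 10.3]{Lectures}}]\label{A:net}
Consider the subsets of $\R^p$ defined by at most $q$ polynomial inequalities of degree at most $q$. For $0<\epsilon\le1$, every finite multiset $X$ in $\R^p$ has a subset of size $O_{p,q}(\epsilon^{-1}\log(2/\epsilon))$ that meets every such set containing at least $\epsilon|X|$ points of $X$.
\end{theorem}

\end{document}
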